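\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}
\newtheorem{problem}{Problem}
\newtheorem{cor}{Corollary}

\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{Tur\'an numbers for $k$-uniform linear paths of length 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H os and S\'os conjectured, and Frankl proved in 1977, that for $k\ge4$ and $n\ge n_0(k)$ a $k$-uniform hypergraph on $n$ vertices in which no two edges share exactly one vertex has at most $\binom{n-2}{k-2}$ edges. We show that the least admissible value of $n_0(k)$ is $3k-3$ for every $k\ge4$, and we find all extremal hypergraphs for $n\ge 3k-3$. This was known only for $k=4$ and for sufficiently large $k$. The proof bounds a conditional Tur\'an number, by combining induction on $n$ with a perturbation of the eigenvalue inequality of Wilson.
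\end{abstract}

\section{Introduction}\label{intro}

By a \emph{$k$-graph} $H$ on a vertex set $V$ we mean a family of $k$-element subsets of $V$, called edges, and $|H|$ is their number. For a $k$-graph $F$, the \emph{Tur\'an number} $ex_k(n;F)$ is the largest size of an $n$-vertex $k$-graph which is \emph{$F$-free}, that is, has no copy of $F$. The $k$-graphs attaining this size form, up to isomorphism, the set $Ex_k(n;F)$.

The \emph{linear path} $P^k_2$ consists of two edges with exactly one common vertex, and $M^k_2$ consists of two disjoint edges. A $k$-graph containing neither is \emph{2-intersecting}. With $[n]=\{1,\dots,n\}$, the standard examples are
$$F^k_{n,i}=\left\{e\in\tbinom{[n]}k:\;|e\cap[2i+2]|\ge i+2\right\},\qquad i=0,1,\dots$$
We have $|F^k_{n,0}|=\binom{n-2}{k-2}$ and
\begin{equation}\label{sharp}
|F^k_{n,1}|-|F^k_{n,0}|=2\binom{n-4}{k-3}-\binom{n-4}{k-2}=\frac{3k-3-n}{k-2}\binom{n-4}{k-3}.
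\end{equation}

In 1975 Erd\H os and S\'os (see \cite{erdos}) conjectured that for $k\ge4$ and large $n$
\begin{equation}\label{ES}
ex_k(n;P^k_2)=\binom{n-2}{k-2}.
\end{equation}
(For $k=3$ this fails, as disjoint cliques on four vertices show.) Frankl \cite{frankl} proved the conjecture. Let $n_0(k)$ be the least integer such that (\ref{ES}) holds for all $n\ge n_0(k)$. By (\ref{sharp}), $n_0(k)\ge3k-3$. The problem of finding $n_0(k)$ is discussed in \cite[Section 3.2]{mv} and in \cite{kl}.

Keevash, Mubayi, and Wilson \cite{kmw} determined $ex_4(n;P^4_2)$ and the extremal 4-graphs for all $n$; in particular, $n_0(4)=9$. They also proved the general bound $ex_k(n;P^k_2)\le\binom n{k-2}$. By the junta method, Keller and Lifshitz \cite{kl} obtained $n_0(k)=O(k)$. Ellis, Keller, and Lifshitz \cite{ekl} showed that 2-intersecting $k$-graphs are optimal when $n\ge(2+\varepsilon)k$ and $n$ is large in terms of $\varepsilon$. It follows that $n_0(k)=3k-3$ once $k$ exceeds an unspecified constant. Using eigenvalues, Cherkashin \cite{cher} proved (\ref{ES}) for $n=k^2-k+1$, and Linz \cite{linz} for $3k-3\le n\le k^2-k+1$. To the best of our knowledge, $n_0(k)$ has not been determined for any specific $k\ge5$. Here we determine it for all of them.

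\begin{theorem}\label{main}
For all $k\ge5$ and $n\ge3k-3$,
$$ex_k(n;P^k_2)=\binom{n-2}{k-2}\quad\mbox{and}\quad
Ex_k(n;P^k_2)=\left\{\begin{array}{ll}
\{F^k_{n,0},F^k_{n,1}\}&\mbox{for }n=3k-3,\\[2pt]
\{F^k_{n,0}\}&\mbox{for }n\ge3k-2.
\end{array}\right.$$
\end{theorem}

Together with \cite{kmw} and (\ref{sharp}), this gives the threshold.

\begin{cor}\label{threshold}
For every $k\ge4$, $n_0(k)=3k-3$.
\end{cor}

Theorem \ref{main} strengthens the case $t=2$ of the exact Erd\H os--Ko--Rado theorem for $t$-intersecting families. That theorem is due to Wilson \cite{wilson}, and the extremal $k$-graphs for $n=3k-3$ were found by Ahlswede and Khachatrian \cite{ak}.

\begin{theorem}[\cite{wilson,ak}]\label{ekr}
Let $k\ge3$ and $n\ge3k-3$. A 2-intersecting $k$-graph on $n$ vertices has at most $\binom{n-2}{k-2}$ edges. Equality holds only for copies of $F^k_{n,0}$ and, when $n=3k-3$, of $F^k_{n,1}$.
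\end{theorem}

We follow the plan by which Jackowska, Polcyn, and Ruci\'nski \cite{jpr} found the Tur\'an number of the 3-uniform linear path of length 3 for all $n$. First, a known theorem with the same extremal value forces any competitor to contain an auxiliary configuration, which in \cite{jpr} is the triangle. This configuration then yields a partition $V=U\cup W$ such that the edges meeting $U$ are severely restricted, while those inside $W$ are bounded by induction. For us the known theorem is Theorem \ref{ekr} and the configuration is $M^k_2$, which also appears in this role in \cite{kmw}. As in \cite{jpr}, let the \emph{conditional Tur\'an number} $ex_k(n;P^k_2|M^k_2)$ be the largest size of an $n$-vertex $P^k_2$-free $k$-graph containing $M^k_2$.

\begin{theorem}\label{second}
For all $k\ge5$ and $n\ge3k-3$,
$$ex_k(n;P^k_2|M^k_2)<\binom{n-2}{k-2}.$$
\end{theorem}

For unbounded $k$ the edges meeting $U$ cannot be counted by inspection. Instead, we let $U$ run through the vertex sets of all tight components of $H$ and argue on average. The tool for this is Lemma \ref{spectral}, in which Wilson's matrix is perturbed by the Laplacian of the Johnson graph. A component which misses many vertices gains from the perturbation, and this gain pays for the edges disjoint from it.

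\section{Preliminaries}\label{pre}

From now on $k\ge5$, $n\ge3k-3$, and $H$ is a nonempty $P^k_2$-free $k$-graph on a set $V$ of $n$ vertices. We put
$$N=n-k\qquad\mbox{and}\qquad T=\binom{n-2}{k-2}.$$
Two $k$-sets are \emph{adjacent} if they share exactly $k-1$ vertices. This relation defines the \emph{Johnson graph} on $\binom Vk$, which is $kN$-regular. The \emph{tight components} of $H$ are the connected components of the subgraph induced by $H$ in the Johnson graph. For $e\in H$ let
$$t(e)=t_H(e)=|\{f\in H:\;|e\cap f|=k-1\}|,\qquad z(e)=|\{f\in H:\;e\cap f=\emptyset\}|.$$
For $W\subseteq V$ we write $H[W]=H\cap\binom Wk$.

\begin{fact}\label{split}
Let $C$ be a tight component of $H$, let $U$ be the union of its edges, and let $W=V\setminus U$. Then $C$ is 2-intersecting, and $z(e)=|H[W]|$ for every $e\in C$.
\end{fact}

\begin{proof}
Suppose that $f\in H$ is disjoint from $e\in C$, and that $e'\in C$ is adjacent to $e$. Then $|f\cap e'|\le1$, and so $f\cap e'=\emptyset$. By connectivity, $f\subseteq W$. In particular $f\notin C$, and both claims follow.
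\end{proof}

A $k$-graph $G$ on an interval of integers is \emph{shifted} if replacing a vertex of an edge by a smaller vertex outside that edge always produces an edge. The next fact is standard.

\begin{fact}\label{shift}
For every 2-intersecting $k$-graph on $[m]$ there is a shifted 2-intersecting $k$-graph on $[m]$ with the same number of edges and at least as many adjacent pairs of edges.
\end{fact}

\begin{proof}
For $i<j$, the $(i,j)$-shift replaces each edge $e$ with $j\in e$, $i\notin e$ by $(e\setminus\{j\})\cup\{i\}$, unless the latter is already an edge. Shifts preserve the size and the 2-intersecting property, and finitely many of them lead to a shifted $k$-graph (see \cite{shifting}).

The number of adjacent pairs is $\sum_S\binom{d(S)}2$, where $d(S)$ counts the edges containing the $(k-1)$-set $S$. The shift does not change $d(S)$ if $S$ contains both or neither of $i,j$. The remaining sets come in pairs $R\cup\{i\}$, $R\cup\{j\}$. Their neighborhoods $X,Y$ outside $\{i,j\}$ are replaced by $X\cup Y$ and $X\cap Y$, and the set $R\cup\{i,j\}$ is unaffected. By convexity, the sum does not decrease.
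\end{proof}

We use two matrices with rows and columns indexed by $\binom Vk$. The first is the Laplacian $L$ of the Johnson graph, which has $kN$ on the diagonal, $-1$ for adjacent pairs, and $0$ elsewhere. The second is the matrix $D$ with $1$ for disjoint pairs and $0$ elsewhere. Their spectra are classical (see, e.g., \cite[Chapter 6]{gm}).

\begin{fact}\label{eigen}
The space $\mathbb R^{\binom Vk}$ is an orthogonal sum of subspaces $E_0,\dots,E_k$, where $E_0$ consists of the constant vectors, such that $L$ and $D$ act on $E_j$ as multiplication by $\nu_j$ and $(-1)^j\kappa_j$, respectively, where
$$\nu_j=j(n+1-j)\qquad\mbox{and}\qquad\kappa_j=\binom{N-j}{k-j}.$$
\end{fact}

Note that $\nu_0<\nu_1<\dots<\nu_k$ and
\begin{equation}\label{ratio}
\frac{\kappa_{i+1}}{\kappa_i}=\frac{k-i}{N-i}\qquad\mbox{for }0\le i<k.
\end{equation}
Let $\chi$ be the characteristic vector of $H$.

\begin{fact}\label{forms}
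If $g$ and $h$ are real polynomials of degree at most one, then
$$\chi^\top g(L)\chi=\sum_{e\in H}g(kN-t(e))\qquad\mbox{and}\qquad\chi^\top Dh(L)\chi=h(k^2)\sum_{e\in H}z(e).$$
\end{fact}

\begin{proof}
The first identity is immediate. For the second, consider the entry $(DL)_{e,f}$ with $e,f\in H$. If $|e\cap f|\ge2$, then neither $f$ nor any set adjacent to $f$ is disjoint from $e$, so the entry is $0$. If $e\cap f=\emptyset$, then exactly $k(N-k)$ sets adjacent to $f$ are disjoint from $e$, so the entry is $kN-k(N-k)=k^2$. As $|e\cap f|\neq1$, the matrices $DL$ and $k^2D$ agree on $H\times H$.
\end{proof}

\section{The lemmas}

In $F^k_{m,0}$ every edge is adjacent to $(k-2)(m-k)$ others. Our first lemma says that for $m\ge3k$ no 2-intersecting $k$-graph, whatever its size, does better on average. The partition in its proof comes from Frankl's random walk method \cite{shifting}. (For the related problem of maximizing the total number of adjacent pairs, see \cite{bl}.)

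\begin{lemma}\label{degree}
If $G$ is a nonempty 2-intersecting $k$-graph on $m$ vertices, then
$$\frac1{|G|}\sum_{e\in G}t_G(e)\le\left\{\begin{array}{ll}
(k-2)(m-k)&\mbox{for }m\ge3k,\\[2pt]
(k-2)(m-k+4)&\mbox{for }m<3k.
\end{array}\right.$$
\end{lemma}

\begin{proof}
If $m\le3k-4$, then $2(m-k)\le4(k-2)$, and the trivial bound $t_G(e)\le k(m-k)$ suffices. So let $m\ge3k-3$. By Fact \ref{shift} we may assume that $G$ is a shifted $k$-graph on $[m]$.

Let $\inv(e)$ be the number of pairs of vertices $y<x$ with $x\in e$ and $y\notin e$. In a shifted hypergraph each such pair gives an edge adjacent to $e$, and every adjacent pair of edges arises exactly once in this way. Thus
\begin{equation}\label{inv}
\sum_{e\in G}t_G(e)=2\sum_{e\in G}\inv(e).
\end{equation}

Let $e=\{x_1<\dots<x_k\}\in G$. If $x_i\ge2i-1$ for all $i$, then $G$ contains both $\{1,3,5,\dots,2k-1\}$ and $\{1,2,4,\dots,2k-2\}$, which share only one vertex. Hence there is a least $j$, $0\le j\le k-2$, with $x_{j+2}\le2j+2$. By minimality, $x_{j+2}=2j+2$. Call $\{x_1,\dots,x_{j+2}\}$ the \emph{head} of $e$, and the rest of $e$ its \emph{tail}.

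Consider all edges with a given head, of size $j+2$. Their tails form a shifted $(k-2-j)$-graph on $\{2j+3,\dots,m\}$, in which each tail is adjacent to at most $(k-2-j)(m-k-j)$ others. By (\ref{inv}) applied to the tails, the pairs with $y>2j+2$ contribute to $\inv(e)$ on average at most half of this number. The pairs with $y\le2j+2$ contribute at most $jk$, because $|[2j+2]\setminus e|=j$. So, over the edges with this head, the average of $2\inv(e)$ is at most
\begin{align*}
2jk+(k-2-j)(m-k-j)&=(k-2)(m-k)+j(2k+2+j-m)\\
&\le(k-2)(m-k)+j(3k-m).
\end{align*}
The last term is at most $0$ for $m\ge3k$, and at most $4(k-2)$ for $3k-3\le m<3k$. Summing over all heads and using (\ref{inv}) finishes the proof.
\end{proof}

The second lemma is the heart of the proof. For $\sigma=0$ the matrix $\Omega$ below is that of Wilson \cite{wilson}, and the coefficient $a$ is nonpositive precisely for $n\le k^2-k+1$. This case recovers the result of Linz \cite{linz}, and we include it for completeness. What is new is the use of $\sigma>0$.

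\begin{lemma}\label{spectral}
Let
$$\sigma=\left\{\begin{array}{ll}
0&\mbox{for }n\le k^2-k,\\[2pt]
\dfrac1{(k-2)n}&\mbox{for }n\ge k^2-k+1,
\end{array}\right.
\qquad a=\frac1{\kappa_1}\left(\frac{n-k^2+k-1}{k-1}+\sigma k(k-2)\right).$$
Then
\begin{equation}\label{key}
\frac{|H|^2}T\le|H|-\sum_{e\in H}\Big[\sigma\big((k-2)N-t(e)\big)-a\,z(e)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Put $\Omega=g(L)+Dh(L)$, where
$$g(x)=1+\sigma(2N-x),\qquad h(x)=\frac1{\kappa_1}\left(\frac{n+k-1-x}{k-1}+\sigma(x-2k)\right).$$
Since $h(k^2)=a$, Fact \ref{forms} shows that the right-hand side of (\ref{key}) equals $\chi^\top\Omega\chi$. By Fact \ref{eigen}, $\Omega$ acts on $E_j$ as multiplication by
$$\theta_j=g(\nu_j)+(-1)^j\kappa_jh(\nu_j).$$
Using (\ref{ratio}) and $\nu_0=0$, $\nu_1=n$, $\nu_2=2n-2$, we find that
\begin{align*}
\theta_0&=1+2\sigma N+\frac Nk\left(\frac{n+k-1}{k-1}-2\sigma k\right)=\frac{n(n-1)}{k(k-1)}=\frac1T\binom nk,\\
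\theta_1&=1+\sigma(n-2k)-\big(1+\sigma(n-2k)\big)=0,\\
\theta_2&=1-2\sigma(k-1)+\frac{k-1}{N-1}\left(-\frac{N-1}{k-1}+2\sigma(N-1)\right)=0.
\end{align*}
The projection of $\chi$ onto $E_0$ has squared length $|H|^2/\binom nk$. Hence (\ref{key}) follows once we know that $\theta_j\ge0$ for $3\le j\le k$.

As $2\sigma(k-1)\le1$, the function $h$ is decreasing and $h(\nu_2)\le0$. Moreover, for $j\ge2$ we have $\nu_j\ge2k$ and
$$\nu_j-n-k+1=(j-1)(N-1)+(j-2)(k-j).$$
Dropping the term with $\sigma$ from $h$, we obtain $0\le-\kappa_jh(\nu_j)\le c_j$ for $j\ge2$, where
$$c_j=\left(j-1+\frac{(j-2)(k-j)}{N-1}\right)\prod_{i=2}^{j-1}\frac{k-i}{N-i}.$$
Therefore it is enough to prove that
\begin{equation}\label{enough}
g(\nu_3)\ge0\qquad\mbox{and}\qquad g(\nu_j)\ge c_j\quad\mbox{for }4\le j\le k.
\end{equation}
When $j$, $4\le j<k$, is increased by one, the first factor of $c_j$ at most doubles. The product is multiplied by $\frac{k-j}{N-j}$, which is at most $\frac12$ because $N\ge2k-3$. So for $4\le j\le k$,
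\begin{equation}\label{c4}
c_j\le c_4=\left(3+\frac{2(k-4)}{N-1}\right)\frac{(k-2)(k-3)}{(N-2)(N-3)}.
\end{equation}

\medskip
\noindent{\bf Case 1:} $n\le k^2-k$. Here $g$ is identically $1$. The right-hand side of (\ref{c4}) decreases with $N$ and equals $1$ for $N=2k-3$. This proves (\ref{enough}).

\medskip
\noindent{\bf Case 2:} $n\ge k^2-k+1$. Now $g(x)=\sigma(k(n-2)-x)$. Also $N\ge(k-1)^2$, and so $\frac{k-i}{N-i}\le\frac1{k-1}$ for $2\le i<k$. For $j\le k-1$,
$$g(\nu_j)\ge g(\nu_{k-1})=\sigma(n+k^2-5k+2)\ge\frac1{k-2}\ge\frac4{(k-1)^2}\ge c_4.$$
For $j=k$, the product in $c_k$ has at least three factors, and thus
$$c_k\le(k-1)\cdot\frac{k-2}{N-2}\cdot\frac1{(k-1)^2}\le\frac{k-2}n\le\frac{k(k-3)}{(k-2)n}=g(\nu_k).$$
In view of (\ref{c4}), this proves (\ref{enough}) again.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{second}}

Fix $k\ge5$. For any given $n$, Theorem \ref{main} follows from Theorems \ref{ekr} and \ref{second}, since a $P^k_2$-free $k$-graph either is 2-intersecting or contains $M^k_2$. We prove Theorem \ref{second} by induction on $n$, and so we may use Theorem \ref{main} for all smaller numbers of vertices, from $3k-3$ on.

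Let $H$ be as in Section \ref{pre}, and suppose that $H\supseteq M^k_2$. With $\sigma$ and $a$ as in Lemma \ref{spectral}, put
$$\delta(e)=\sigma\big((k-2)N-t(e)\big)-a\,z(e).$$
By (\ref{key}), the required inequality $|H|<T$ will follow from
\begin{equation}\label{goal}
\sum_{e\in H}\delta(e)>0.
\end{equation}

\bigskip
\noindent{\bf\boldmath $3k-3\le n\le k^2-k$ (initial step).} In this range $\sigma=0$ and $a<0$. Since $z(e)>0$ for some $e\in H$, (\ref{goal}) holds.

\bigskip
\noindent{\bf\boldmath $n\ge k^2-k+1$ (inductive step).} Now $a>0$ and $N\ge(k-1)^2$. Let $C$ be any tight component of $H$, let $U$ and $W$ be as in Fact \ref{split}, and set $m=|U|$ and $w=|W|=n-m$. Note that $w\le N$. We will show that
\begin{equation}\label{local}
\sum_{e\in C}\delta(e)\ge0,\quad\mbox{with strict inequality if }w>0.
\end{equation}
As $H\supseteq M^k_2$, Fact \ref{split} provides a component with $w>0$. Hence (\ref{local}) implies (\ref{goal}).

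We first claim that
\begin{equation}\label{HW}
|H[W]|\le\frac wN\,\kappa_2.
\end{equation}
For integers $x\ge k$ let
$$\varphi(x)=\frac1x\binom{x-2}{k-2}=\frac1{k-2}\left(1-\frac2x\right)\binom{x-3}{k-3}.$$
This function is increasing, and $\varphi(N)=\kappa_2/N$. If $w\ge3k-3$, then the induction hypothesis gives $|H[W]|\le w\varphi(w)\le w\varphi(N)$, as claimed. If $w<3k-3$, then
$$|H[W]|\le\frac w{2k-2}\,ex_k(3k-3;P^k_2)=\frac32\,w\,\varphi(3k-3).$$
Indeed, for $w\ge2k-2$ the inequality holds by the monotonicity of Tur\'an numbers. For $w<2k-2$ it holds because $\binom wk\le\frac w{2k-2}\binom{2k-2}k$ and the complete $k$-graph on $2k-2$ vertices is $P^k_2$-free. Finally, $N-3\ge k^2-2k-2\ge\frac43(3k-6)$, so that
$$\frac{\varphi(N)}{\varphi(3k-3)}\ge\left(\frac{N-3}{3k-6}\right)^{k-3}\ge\left(\frac43\right)^2>\frac32.$$
This proves (\ref{HW}).

Next we estimate $a$. By (\ref{ratio}), and since $k(k-1)<n$,
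$$a\kappa_2=\frac{n-k^2+k-1+k(k-1)/n}{N-1}\le\frac{n-k^2+k}{N-1}.$$
As $n/N=1+k/N$ and $n-k^2+k\le N$, it follows that
$$\frac nN\,a\kappa_2\le\frac{n-k^2+2k}{N-1}=1-\frac{k^2-3k-1}{N-1}\le1-\frac9{N-1}.$$
Together with Fact \ref{split} and (\ref{HW}), this yields
\begin{equation}\label{loss}
a\,z(e)\le\frac wn\left(1-\frac9{N-1}\right)\qquad\mbox{for every }e\in C.
\end{equation}

It remains to apply Lemma \ref{degree} to $C$. This is allowed by Fact \ref{split}, and clearly $t_C(e)=t(e)$ for $e\in C$. Recall that $\sigma(k-2)=1/n$ and $N-(m-k)=w$. If $m\ge3k$, then Lemma \ref{degree} and (\ref{loss}) give
$$\frac1{|C|}\sum_{e\in C}\delta(e)\ge\frac wn-\frac wn\left(1-\frac9{N-1}\right)=\frac{9w}{n(N-1)},$$
which implies (\ref{local}). If $m<3k$, they give
$$\frac1{|C|}\sum_{e\in C}\delta(e)\ge\frac{w-4}n-\frac wn\left(1-\frac9{N-1}\right)=\frac{9w-4(N-1)}{n(N-1)}.$$
In this case $w\ge n-3k+1$, and therefore
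$$9w-4(N-1)\ge5n-23k+13\ge5k^2-28k+18>0$$
for all $k\ge5$. Thus (\ref{local}) holds in both cases, and the induction is complete. \qed

\section{Open problems and remarks}

For $n\le2k-1$ no two edges are disjoint, so $ex_k(n;P^k_2)$ is given by the Complete Intersection Theorem \cite{ak}. For each $k\ge5$ this leaves $k-3$ values of $n$, all below the threshold $n_0(k)$, which our argument does not cover.

\begin{problem}
Let $k\ge5$ and $2k\le n\le3k-4$. Is it true that $ex_k(n;P^k_2)=\max_i|F^k_{n,i}|$?
\end{problem}

By \cite{ekl}, the answer is positive if $n\ge(2+\varepsilon)k$ and $k$ is large in terms of $\varepsilon$.

\begin{remark}\rm
The gap in Theorem \ref{second} is of lower order than the Tur\'an number itself. Add to $F^k_{n,0}$ a $k$-set $f$ avoiding $1$ and $2$, and delete all edges which meet $f$ in exactly one vertex. This shows that
$$ex_k(n;P^k_2|M^k_2)\ge\binom{n-2}{k-2}-k\binom{n-k-2}{k-3}+1.$$
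It would be interesting to know for which $n$ equality holds.
\end{remark}

\begin{remark}\rm
Like the main result of \cite{jpr}, Theorem \ref{main} has a consequence for Ramsey numbers. Let $k\ge5$, $n\ge3k-2$, and $r\le\frac{n(n-1)}{k(k-1)}$. Then every $r$-coloring of $\binom{[n]}k$ contains a monochromatic $P^k_2$. Otherwise every color class would have exactly $\binom{n-2}{k-2}$ edges and would be a copy of $F^k_{n,0}$, but any two such copies have a common edge.
\end{remark}

\end{document}
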